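\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\a{\alpha}
\def\s{\sigma}
\def\ep{\varepsilon}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{examples}{Examples}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\title{Explicit singular and badly approximable linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the linear form with coefficients $e$, $e^{-1}$, $\cos 1$, $\sin 1$ is singular. There are similar examples in every dimension greater than one, and we find the exact order by which Dirichlet's theorem can be improved for them. We also give explicit badly approximable forms that are not algebraic, in dimension two and in every odd dimension. One of them has coefficients $1,\a,\beta,\a\beta$, where $\a=\sum 2^{-4^k}$ and $\beta=\sum 4^{-4^k}$. The proofs construct bases of approximating vectors at all scales.
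\end{abstract}

\maketitle

\section{Introduction}

Apart from the quadratic irrationals, few real numbers have a continued fraction that is known. Two famous exceptions are Lambert's expansion
\[
\tanh 1=\frac{1}{1+}\;\frac{1}{3+}\;\frac{1}{5+}\cdots
\]
and the transcendental number $\sum_{k\geq0}2^{-2^k}$, which has bounded partial quotients by a theorem of Kmo\v{s}ek \cite{Kmo} and Shallit \cite{Sha}. This paper gives counterparts of both for linear forms in several variables.

Let $\ell=n+1\geq 2$ and let $\xi=(\xi_0,\dots,\xi_n)\in\R^\ell$ with $\xi_0\neq0$. We call $n$ the dimension. Write $\|\cdot\|$ for the sup-norm and set
\[
L(x)=\xi_0x_0+\cdots+\xi_nx_n,\qquad
\psi(Q)=\min\{|L(x)|;\ x\in\Z^\ell,\ 0<\|x\|\leq Q\}.
\]
Dirichlet's theorem says that $Q^n\psi(Q)$ is bounded. We say that $L$, or $\xi$, is {\it badly approximable} if $Q^n\psi(Q)$ is bounded away from zero and {\it singular} if it tends to zero. These are the usual notions for the form in $n$ variables with coefficients $\xi_j/\xi_0$. They are unchanged if $\xi$ is multiplied by a non-zero scalar or by a matrix in $\GL(\ell,\Q)$. A singular $\xi$ is of interest only when its coordinates are linearly independent over $\Q$, and this requires $n\geq2$.

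Andersen and Duke \cite{AD} characterized both classes of forms by means of the Minkowski chain. Both classes are large. Singular forms were discovered by Khintchine \cite{Khi}, and for $n\geq 2$ they make up a set of Hausdorff dimension $n^2/(n+1)$ \cite{CC}. Davenport \cite{Dav} found uncountably many badly approximable pairs, and Schmidt \cite{Sch1} showed that the badly approximable forms have full dimension.

It is much harder to name a member of either class when $n\geq 2$. The lack of explicit singular forms is pointed out in \cite[\S3]{AD}. Examples can be manufactured by prescribing partial quotients, as with Roy's extremal numbers \cite{Roy}, or by building a rapidly convergent sequence of approximations \cite{BCC,KMW}. To our knowledge no vector of classical constants was known to be singular. As for badly approximable forms, the only ones we know of in closed form are the bases of real number fields, which go back to Perron \cite{Per}. The others come from nested sets or games, where each choice is made in response to the earlier ones.

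Our first goal is to show that singular forms occur among the values of the exponential function, in every dimension $n\geq2$. Our second is to write down badly approximable forms that are not algebraic, for $n=2$ and for all odd $n$.

The results are stated in \S\ref{sing} and \S\ref{bad}, and the rest of the paper is devoted to their proofs. Implied constants may depend on the form under consideration.

\section{Singular forms}\label{sing}

The partial quotients in Lambert's expansion lie in an arithmetic progression. In dimension $n$ we interlace $n$ progressions. Let $h\in\Z^+$ and let $0<a_1<a_2<\cdots$ be integers with
\[
a_{m+n}=a_m+h\qquad(m\geq1).
\]
Put $A_m=a_1\cdots a_m$, with $A_0=1$, and define
\begin{equation}\label{rm}
r_m=\sum_{k\geq0}\frac{1}{h^k\,k!\,A_{m+nk}},\qquad
\kappa_m=\frac1h\sum_{i=0}^{n-1}(a_{m+i}-a_m).
\end{equation}
Each $r_m$ is a rational multiple of a value of a hypergeometric function ${}_0F_n$. The sequence $\kappa_1,\kappa_2,\dots$ has period $n$. Denote its minimum by $\kappa_-$ and its maximum by $\kappa_+$. Note that $\kappa_->0$ exactly when $n\geq2$.

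\begin{theorem}\label{t1}
For $\xi=(r_0,\dots,r_n)$ and all large $Q$ we have
\begin{equation}\label{main}
\Big(\frac{\log\log Q}{\log Q}\Big)^{1+\kappa_+}\ll Q^n\psi(Q)\ll\Big(\frac{\log\log Q}{\log Q}\Big)^{\kappa_-},
\end{equation}
and each inequality can be reversed along a sequence of $Q$ tending to infinity. In particular $r_0,\dots,r_n$ are linearly independent over $\Q$, and $\xi$ is singular if $n\geq2$.
\end{theorem}

Take $b\in\Z^+$, $h=b\ell$ and $a_j=bj$ for $1\leq j\leq n$. Then $a_m/b$ runs through the positive integers not divisible by $\ell$, and
\[
h^kk!\,A_{j+nk}=b^{\ell k+j}(\ell k+j)!\qquad(0\leq j\leq n).
\]
This gives the following result.

\begin{corollary}\label{c1}
For $\ell\geq3$ and $b\in\Z^+$ the numbers
\[
\xi_j=\sum_{\substack{m\geq0\\ m\equiv j\ (\mathrm{mod}\ \ell)}}\frac{1}{b^m\,m!}\qquad(j=0,\dots,n)
\]
are linearly independent over $\Q$ and form a singular vector. The sharp exponents in \eqref{main} are $\kappa_-=\frac{n(n-1)}{2\ell}$ and $1+\kappa_+=\frac{n(n+3)}{2\ell}$.
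\end{corollary}

\begin{examples}\hfill
\begin{enumerate}[label=(\roman*)]
\item When $\ell=4$ and $b=1$ the numbers $4\xi_j$ are $e+e^{-1}\pm2\cos1$ and $e-e^{-1}\pm2\sin1$. Hence for {\it every} large $Q$ there is a non-zero $x\in\Z^4$ with $\|x\|\leq Q$ and
\[
|x_0e+x_1e^{-1}+x_2\cos1+x_3\sin1|\ll Q^{-3}\Big(\frac{\log\log Q}{\log Q}\Big)^{3/4}.
\]
The exponent $\frac34$ cannot be increased.
\item When $\ell=3$ and $b=1$ we find that $\big(e^{3/2},\ \cos\tfrac{\sqrt3}{2},\ \sqrt3\sin\tfrac{\sqrt3}{2}\big)$ is singular, with $\kappa_-=\frac13$.
\end{enumerate}
\end{examples}

Sharp lower bounds for linear forms in hypergeometric values of this type are due to Korobov \cite{Kor} and Galochkin \cite{Gal}. Our approximating vectors are of the same kind as theirs, and we make no claim of novelty for the first inequality in \eqref{main}. The point of Theorem \ref{t1} is that the second one holds for all large $Q$.

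\section{Badly approximable forms}\label{bad}

The $k^{th}$ Catalan number is odd exactly when $k+1$ is a power of two. So the digits of the number of Kmo\v{s}ek and Shallit are the Catalan numbers modulo $2$, and this is the description that generalizes. For $1\leq j\leq n$ and $k\geq 0$ consider the Fuss--Catalan numbers
\[
c_j(k)=\frac{j}{\ell k+j}\binom{\ell k+j}{k}\in\Z.
\]

\begin{theorem}\label{t2}
Suppose that $n$ is odd and that $b\geq2$ is an integer. Let $\xi_0=1$ and
\[
\xi_j=\sum_{\substack{k\geq0\\ c_j(k)\ \mathrm{odd}}}b^{-k}\qquad(j=1,\dots,n).
\]
Then $\xi$ is badly approximable and each of $\xi_1,\dots,\xi_n$ is transcendental.
\end{theorem}

The result is especially simple when $\ell$ is a power of two.

\begin{corollary}\label{c2}
Let $b\geq2$ and $r\geq1$ be integers and put $g_i=\sum_{k\geq0}b^{-2^{rk+i}}$ for $0\leq i<r$. Then the $2^r$ products $\prod_{i\in I}g_i$, where $I\subset\{0,\dots,r-1\}$, form a badly approximable vector.
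\end{corollary}

The case $r=1$ is the theorem of Kmo\v{s}ek and Shallit. For $r=b=2$ we get a $c>0$ such that
\[
|x_0+x_1\a+x_2\beta+x_3\a\beta|\geq c\,\|x\|^{-3},\qquad \a=\sum_{k\geq 0} 2^{-4^k},\quad\beta=\sum_{k\geq 0} 4^{-4^k},
\]
for all non-zero $x\in\Z^4$.

Dimension two needs a different construction. Let $\s_1,\s_2,\dots$ be the paperfolding sequence, so that $\s_k=(-1)^j$ when $k=2^i(2j+1)$. For an integer $q$ and $\s=\pm1$ set
\begin{equation}\label{C}
C_\s=\begin{pmatrix}q^2+1&1&\s q\\1&0&0\\-\s q&0&-1\end{pmatrix}\in\SL(3,\Z),
\qquad W_k=C_{\s_1}C_{\s_2}\cdots C_{\s_k}.
\end{equation}

\begin{theorem}\label{t3}
Suppose that $q\geq10$. The first column of $W_k$, divided by its top entry, converges to a vector $\xi=(1,\a_1,\a_2)$. This vector is badly approximable, and $\a_1,\a_2$ are not both algebraic.
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}[label=(\roman*)]
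\item By Theorems 3 and 5 of \cite{AD}, the quantity $|\a_{k,1}|$ attached there to the Minkowski chain tends to zero for the vectors of Corollary \ref{c1}. It is bounded away from zero for those of Theorems \ref{t2} and \ref{t3}.
\item Our methods do not give badly approximable examples in even dimensions $n\geq4$.
\item For $n=1$ the rule for the signs in \S\ref{frob} is in essence the one used by Chandler-Wilde and Davies \cite{CD} to study spectra of tridiagonal matrices. Theorem \ref{t3} is modeled on the folded continued fractions of \cite{PS}. Its last assertion adapts the way Adamczewski and Bugeaud \cite{AB2} apply the Subspace Theorem to palindromes.
\end{enumerate}
\end{remarks}

In the next section we record two simple lemmas. Theorems \ref{t1}, \ref{t2} and \ref{t3} are then proved in \S\ref{lam}, \S\ref{frob} and \S\ref{fold}, which are independent of each other.

\section{Bases of approximating vectors}\label{bases}

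If $L$ is small on a whole basis of $\Z^\ell$, then it cannot be too small at any short vector.

\begin{lemma}\label{det}
Let $v_0,\dots,v_n$ be a basis of $\Z^\ell$ and suppose that $\|v_j\|\leq h_j$. For each non-zero $x\in\Z^\ell$ there is an $i$ such that
\[
|\xi_0|\leq n!\,\Big(|L(x)|+\|x\|\sum_{j\neq i}\frac{|L(v_j)|}{h_j}\Big)\prod_{j\neq i}h_j .
\]
\end{lemma}

\begin{proof}
Choose $i$ so that the matrix with rows $x$ and $v_j$ ($j\neq i$) is non-singular. Its determinant is a non-zero integer. If we replace its first column by the values of $L$ on the rows, the determinant is multiplied by $\xi_0$. Now expand along this column.
\end{proof}

The next lemma is a variant of one half of \cite[Theorem 6]{AD}.

\begin{lemma}\label{crit}
Let $H_k$ be positive numbers with $H_k\to\infty$ and $H_{k+1}\ll H_k$. Suppose that for each $k$ there is a basis of $\Z^\ell$ all of whose vectors satisfy $\|v\|\ll H_k$ and $|L(v)|\ll H_k^{-n}$. Then $L$ is badly approximable.
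\end{lemma}

\begin{proof}
By Lemma \ref{det} there is a $c>0$ such that $1\leq c\,(|L(x)|H_k^n+\|x\|/H_k)$ for all $k$ and all non-zero $x\in\Z^\ell$. Take the least $k$ with $H_k\geq2c\|x\|$. Then $H_k\ll\|x\|$, and so $|L(x)|\gg\|x\|^{-n}$.
\end{proof}

\section{Lambert's continued fraction in higher dimensions}\label{lam}

We use the notation of \S\ref{sing}. From \eqref{rm} we have $1\leq A_mr_m\leq e$. Since $a_{m+nk}-a_m=hk$, we also have for $m\geq1$ that
\begin{equation}\label{rec}
r_{m-1}-a_mr_m=\sum_{k\geq0}\frac{a_{m+nk}-a_m}{h^k\,k!\,A_{m+nk}}
=\sum_{k\geq1}\frac{1}{h^{k-1}(k-1)!\,A_{m+nk}}=r_{m+n}.
\end{equation}
When $n=1$ and $a_m=2m-1$ this is Lambert's expansion.

Let $v_0,\dots,v_n$ be the standard basis of $\Z^\ell$ and define
\begin{equation}\label{vrec}
v_{m+n}=v_{m-1}-a_mv_m\qquad(m\geq1).
\end{equation}
Any $\ell$ consecutive $v_m$ form a basis of $\Z^\ell$, and $L(v_m)=r_m$ by \eqref{rec}. To measure their size, define $H_1=\cdots=H_n=1$ and $H_{m+n}=a_mH_m$. By induction $H_{m+1}\cdots H_{m+n}=A_m$, so that
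\begin{equation}\label{prod}
r_mH_{m+1}\cdots H_{m+n}\asymp1.
\end{equation}
If $m=j+nk$ with $1\leq j\leq n$, then $H_m=h^k\,\Gamma(a_m/h)/\Gamma(a_j/h)$. Stirling's formula gives, for large $m$,
\begin{equation}\label{ratio}
H_{m+1}/H_m\asymp m^{(a_{m+1}-a_m)/h}\qquad\text{and}\qquad\log H_m\asymp m\log m.
\end{equation}
In particular $H_m$ is eventually increasing.

\begin{lemma}\label{two}
There are $c,C>0$ such that for all large $m$
\[
\psi(CH_m)\leq r_m\qquad\text{and}\qquad\psi(cH_{m+1})\gg r_m.
\]
\end{lemma}

\begin{proof}
Put $y_m=v_m/H_m$. For $m\geq2$ we get from \eqref{vrec} and \eqref{ratio} that
\[
y_{m+n}=\theta_my_{m-1}-y_m,\qquad\text{where}\quad\theta_m=\frac{H_{m-1}}{a_mH_m}\ll m^{-1-1/h}.
\]
Thus $\|y_{m+n}\|\leq(1+\theta_m)\max_{1\leq i<m+n}\|y_i\|$. As $\prod(1+\theta_m)$ converges, there is a $C$ with $\|v_m\|\leq CH_m$ for all $m\geq 1$. This proves the first inequality.

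For the second, apply Lemma \ref{det} to $v_m,\dots,v_{m+n}$ with $h_j=CH_{m+j}$, and use \eqref{prod}. If $i=0$, the product in that lemma is $\ll1/r_m$ and the sum is $\ll r_m/H_{m+1}$. If $i\geq1$, the product is $\ll H_m/(r_mH_{m+1})$ and the sum is $\ll r_m/H_m$. In both cases
\[
1\ll\frac{|L(x)|}{r_m}+\frac{\|x\|}{H_{m+1}}.
\]
If $c$ is small enough, it follows that $|L(x)|\gg r_m$ whenever $0<\|x\|\leq cH_{m+1}$.
\end{proof}

\subsection*{Proof of Theorem \ref{t1}}
By \eqref{prod} and \eqref{ratio},
\[
H_{m+1}^nr_m\asymp\prod_{i=1}^n\frac{H_{m+1}}{H_{m+i}}\asymp m^{-\kappa_{m+1}},\qquad
H_m^nr_m\asymp\prod_{i=1}^n\frac{H_m}{H_{m+i}}\asymp m^{-1-\kappa_m}.
\]
Since $\psi$ is non-increasing, Lemma \ref{two} now gives
\begin{align*}
Q^n\psi(Q)&\ll m^{-\kappa_{m+1}}&&\text{if } CH_m\leq Q\leq CH_{m+1},\\
Q^n\psi(Q)&\gg m^{-1-\kappa_m}&&\text{if } cH_m\leq Q\leq cH_{m+1}.
\end{align*}
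In either range $m\asymp\log Q/\log\log Q$ by \eqref{ratio}, and \eqref{main} follows.

The same lemma shows that $Q^n\psi(Q)\gg m^{-\kappa_{m+1}}$ at $Q=cH_{m+1}$ and that $Q^n\psi(Q)\ll m^{-1-\kappa_m}$ at $Q=CH_m$. Each of the values $\kappa_\pm$ is taken infinitely often, so both bounds in \eqref{main} are sharp. \qed

\section{Lifting the Frobenius map}\label{frob}

In this section $\ell$ is even. Let $B(t)=1+tB(t)^\ell$ be the generalized binomial series, so that $B(t)^j=\sum_kc_j(k)t^k$ (see \cite[\S5.4]{GKP}). Its powers satisfy
\[
B^{k+1}=B^k+tB^{k+\ell}\qquad\text{and}\qquad B(t)^{2j}\equiv B(t^2)^j\pmod 2.
\]
We will insert signs so that both relations become identities over $\Z$.

For $0\leq j\leq n$ let $f_j(t)$ be the series with coefficients in $\{0,1\}$ that is congruent to $B(t)^j$ modulo $2$. Thus $\xi_j=f_j(1/b)$. Define signs $\ep_k$ by $\ep_0=\ep_2=\cdots=\ep_{\ell-2}=1$ and
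\begin{equation}\label{signs}
\ep_{2j+1}=-\ep_{2j},\qquad\ep_{2j+\ell}=-\ep_j\,\ep_{2j}\qquad(j\geq0).
\end{equation}
We claim that
\begin{equation}\label{fdef}
f_{2j}(t)=f_j(t^2),\qquad f_{2j+1}(t)=f_j(t^2)+\ep_{2j}\,t\,f_{j+\ell/2}(t^2)
\end{equation}
for $0\leq j<\ell/2$. Indeed, in each equation the two sides are congruent modulo $2$ and have coefficients in $\{0,1\}$. For $j\geq\ell/2$ the indices on the right of \eqref{fdef} are smaller than those on the left, and we use \eqref{fdef} to define $f_k$ for $k\geq\ell$. By induction every $f_k$ has coefficients in $\{0,\pm1\}$. Hence
\begin{equation}\label{fbd}
|f_k(1/b)|\leq2\qquad(k\geq0).
\end{equation}

\begin{lemma}\label{frec}
The sequence $w_k=f_k(t)$ satisfies
\begin{equation}\label{wrec}
w_{k+1}=w_k+\ep_k\,t\,w_{k+\ell}\qquad(k\geq0).
\end{equation}
\end{lemma}

\begin{proof}
For even $k$ this is \eqref{fdef}. Let $k=2j+1$ and assume by induction that the relation holds at $j$. Then by \eqref{fdef} and \eqref{signs}
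\begin{align*}
f_{2j+2}(t)-f_{2j+1}(t)&=\ep_j\,t^2f_{j+\ell}(t^2)-\ep_{2j}\,t\,f_{j+\ell/2}(t^2)\\
&=\ep_{2j+1}\,t\,\big(f_{j+\ell/2}(t^2)+\ep_{2j+\ell}\,t\,f_{j+\ell}(t^2)\big)
=\ep_{2j+1}\,t\,f_{2j+1+\ell}(t).\qedhere
\end{align*}
\end{proof}

The main step is to bound all of the other solutions of this recurrence.

\begin{lemma}\label{growth}
Fix $t\in(0,1)$. Every real solution of \eqref{wrec} satisfies $|w_k|\ll t^{-k/n}$.
\end{lemma}

\begin{proof}
Apply \eqref{wrec} at $2j$, $2j+1$ and $2j+\ell$, and use \eqref{signs}. This gives
\[
w_{2j+2}-w_{2j}=-\ep_{2j}\,t\,(w_{2j+\ell+1}-w_{2j+\ell})=\ep_j\,t^2\,w_{2j+2\ell}.
\]
So the subsequence $w_{2j}$ solves \eqref{wrec} with $t^2$ in place of $t$. Put $s=t^{1/n}$, $s_i=s^{2^i}$ and $z_k=s^kw_k$. It follows that for every $i\geq0$ the sequence $z^{(i)}_k=z_{2^ik}$ satisfies
\begin{equation}\label{zrec}
z^{(i)}_{k+1}=s_i\,z^{(i)}_k+\ep_k\,z^{(i)}_{k+\ell}.
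\end{equation}
Let $M_i(K)=\max_{k\leq K}|z^{(i)}_k|$. We use \eqref{zrec} in two ways.

Solving for its last term, we find that $M_i(K+1)\leq(1+s_i)M_i(K)$ for $K\geq n$. Therefore
\begin{equation}\label{up}
M_{i+1}(\ell)\leq M_i(2\ell)\leq(1+s_i)^\ell M_i(\ell).
\end{equation}
On the other hand, because $\ell$ is even, \eqref{zrec} expresses a term of odd index $m$ by the terms of even index $m-1$ and $m+n$. Therefore for $K\geq 0$
\begin{equation}\label{down}
M_i(n+2K)\leq(1+s_i)M_{i+1}(n+K).
\end{equation}
Now $\prod_{i\geq0}(1+s_i)=(1-s)^{-1}$. Applying \eqref{down} repeatedly and then \eqref{up}, we get for every $I\geq0$ that
\[
M_0(n+2^I)\leq(1-s)^{-1}M_I(\ell)\leq(1-s)^{-\ell-1}M_0(\ell).
\]
Thus $z_k$ is bounded.
\end{proof}

\subsection*{Proof of Theorem \ref{t2}}
Let $w_0,\dots,w_n$ be the standard basis of $\Z^\ell$, and continue the sequence of vectors $w_k$ by \eqref{wrec} with $t=1/b$. By Lemma \ref{frec} we have $L(w_k)=f_k(1/b)$. The vectors $v_k=b^{-\lfloor k/\ell\rfloor}w_k$ satisfy
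\[
v_{k+\ell}=\ep_k(d_kv_{k+1}-v_k),
\]
where $d_k=b$ if $\ell\mid k+1$ and $d_k=1$ otherwise. Hence any $\ell$ consecutive $v_k$ form a basis of $\Z^\ell$. Set $H_k=b^{k/(n\ell)}$. Lemma \ref{growth}, applied to each coordinate, and \eqref{fbd} give
\[
\|v_k\|\ll b^{k/n-k/\ell}=H_k,\qquad|L(v_k)|\ll b^{-k/\ell}=H_k^{-n}.
\]
By Lemma \ref{crit} the vector $\xi$ is badly approximable.

In particular $\xi_j$ is irrational for $1\leq j\leq n$. Its digits in base $b$ are the coefficients of a power series that is algebraic over $\mathbb{F}_2(t)$, and by Christol's theorem \cite{CKMR} such coefficients form an automatic sequence. Adamczewski and Bugeaud \cite{AB1} proved that an irrational number whose expansion in an integer base is automatic must be transcendental. \qed

\subsection*{Proof of Corollary \ref{c2}}
Let $\ell=2^r$. The series $G(s)=sB(s^n)$ satisfies $G=s+G^\ell$, so $G\equiv\sum_{k\geq 0}s^{\ell^k}$ modulo $2$. For $j=\sum_{i\in I}2^i$ we obtain
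\[
s^jB(s^n)^j\equiv\prod_{i\in I}\sum_{k\geq0}s^{2^{rk+i}}\pmod2.
\]
The product has coefficients in $\{0,1\}$, by the uniqueness of binary expansions. So it equals $s^jf_j(s^n)$, and $\prod_{i\in I}g_i=b^{-j}f_j(b^{-n})$. Now apply Theorem \ref{t2} in base $b^n$. \qed

\section{Folding}\label{fold}

In this section we prove Theorem \ref{t3}. Fix $q\geq10$. By a {\it word} we mean a finite product, possibly empty, of the matrices $C_{\pm1}$ in \eqref{C}. Since $C_\s^\top=C_{-\s}$, the transpose of a word is a word. Let $M_r=W_{2^r-1}$, so that $M_0=I$. We have $\s_{2^r}=1$ and $\s_{2^{r+1}-k}=-\s_k$ for $0<k<2^r$, and hence
\begin{equation}\label{folding}
M_{r+1}=M_rC_1M_r^\top,\qquad M_{r+1}^\top=M_rC_{-1}M_r^\top.
\end{equation}

For $u=(u_1,u_2)^\top$ we have $C_\s\binom1u=\lambda\binom{1}{T_\s u}$, where
\[
\lambda=q^2+1+u_1+\s qu_2,\qquad T_\s u=\lambda^{-1}(1,\,-\s q-u_2)^\top.
\]
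On the square $\Omega=\{u;\ \|u\|\leq2/q\}$ we have $q^2-2\leq\lambda\leq q^2+4$. Thus $\|T_\s u\|\leq(q+1)/(q^2-2)\leq2/q$, so $T_\s$ maps $\Omega$ into itself. Its Lipschitz constant there is at most
\[
\frac1{q^2-2}+\frac{(q+1)^2}{(q^2-2)^2}<\frac12.
\]
It follows that the first column of a word $W$ is $d\binom1u$ and its first row is $d\,(1,v^\top)$, where $d=d(W)>0$ and where $u=u(W)$ and $v=v(W)=u(W^\top)$ lie in $\Omega$. By transposing, we see that
\begin{equation}\label{dgrow}
q^2-2\leq d(W_{k+1})/d(W_k)\leq q^2+4.
\end{equation}
The limit $\a=\lim u(W_k)$ exists, which proves the first assertion of the theorem. Moreover $u(W)=\a+O(2^{-k})$ for every word $W$ that begins with $W_k$. By \eqref{folding}, the vector $v_r=v(M_r)$ therefore satisfies
\begin{equation}\label{vr}
v_r=\a+O\big(2^{-2^{r-1}}\big).
\end{equation}

Let $Y=Y(W)$ be the lower right $2\times2$ block of $W^{-1}$. Block elimination gives
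\begin{equation}\label{ldu}
W=\begin{pmatrix}1&0\\u&I\end{pmatrix}\begin{pmatrix}d&0\\0&Y^{-1}\end{pmatrix}\begin{pmatrix}1&v^\top\\0&I\end{pmatrix},\qquad\det Y=d.
\end{equation}
We will show that $Y(W_k)$ is as small as its determinant allows.

\begin{lemma}\label{round}
The entries of $Y(W_k)$ are $\ll d(W_k)^{1/2}$.
\end{lemma}

\begin{proof}
Write $|\cdot|$ for the Euclidean operator norm. For a $2\times2$ matrix $K$ of positive determinant write $\widehat K=K/\sqrt{\det K}$. We must show that $\widehat Y(W_k)$ is bounded.

With $p=(1,0)^\top$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ we have
\[
C_\s^{-1}=\begin{pmatrix}0&p^\top\\p&\s qJ-I\end{pmatrix}.
\]
By \eqref{ldu} the last two rows of $W^{-1}$ are $Y\,(-u\ \ I)$ and its last two columns are $\binom{-v^\top}{I}Y$. Hence for any words $M$ and $V$
\begin{equation}\label{mult}
Y(MC_\s V)=Y(V)\,K_\s\big(u(V),v(M)\big)\,Y(M),
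\end{equation}
where
\[
K_\s(u,v)=\s qJ-I-up^\top-pv^\top.
\]
For $u,v\in\Omega$ we have $|up^\top+pv^\top|\leq4\sqrt2/q<1$. So $\det K_\s>0$, and $\widehat K_\s$ is Lipschitz on $\Omega\times\Omega$. Also $K_1(u,u)=qJ-P$, with $P$ symmetric and positive definite, $|P|<2$ and $\det K_1(u,u)=q^2+\det P$. Therefore
\[
\widehat K_1(u,u)=\gamma(u)J-S(u),
\]
where $0<\gamma(u)<1$ and $S(u)$ is symmetric and positive definite with $|S(u)|\leq2/q\leq\frac15$.

We first treat $X_r=\widehat Y(M_r)$. Since $X^\top JX=J$ for all $X\in\SL(2,\R)$, we get from \eqref{folding} and \eqref{mult} that
\begin{equation}\label{Xrec}
X_{r+1}=X_r^\top\widehat K_1(v_r,v_r)X_r=\gamma(v_r)J-X_r^\top S(v_r)X_r.
\end{equation}
As $X_0=I$, induction gives $|X_r|\leq2$. By \eqref{Xrec} and \eqref{vr},
\[
|X_{r+1}-X_r|\leq\tfrac45|X_r-X_{r-1}|+O(2^{-r}).
\]
Hence $X_r=X+O((4/5)^r)$ for some $X\in\SL(2,\R)$. Put $K=\widehat K_1(\a,\a)$, so that $K^\top=\widehat K_{-1}(\a,\a)$. In the limit \eqref{Xrec} reads $X=X^\top KX$, so $K^\top X=I$. The matrix $R=KX=K(K^\top)^{-1}$ satisfies $RKR^\top=K$. Taking symmetric parts we get $RS(\a)R^\top=S(\a)$. As $S(\a)$ is positive definite, there is an operator norm $|\cdot|_*$ for which $|R|_*=1$. Thus
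\begin{equation}\label{iso}
\big|\widehat K_\s(\a,\a)X\big|_*=1\qquad\text{for }\s=\pm1.
\end{equation}

Now let $k=2^{r_1}+\cdots+2^{r_m}$ with $r_1>\cdots>r_m\geq0$. We have $\s_{N+j}=\s_j$ whenever $2^{r+1}\mid N$ and $0<j<2^r$. Hence, for certain signs $\tau_i$,
\[
W_k=M_{r_1}C_{\tau_1}\,M_{r_2}C_{\tau_2}\cdots M_{r_m}C_{\tau_m}.
\]
Let $V_i$ be the part of this word that follows $C_{\tau_i}$. By \eqref{mult}
\[
\widehat Y(W_k)=F_m\cdots F_1,\qquad\text{where}\quad F_i=\widehat K_{\tau_i}\big(u(V_i),v_{r_i}\big)X_{r_i}.
\]
The factor $F_m$ is bounded. For $i<m$ the word $V_i$ begins with $M_{r_{i+1}}$, so $u(V_i)=\a+O(2^{-r_{i+1}})$. Together with \eqref{vr} and \eqref{iso} this gives $|F_i|_*\leq1+O((4/5)^{r_{i+1}})$. The $r_i$ are distinct, so the product is bounded independently of $k$.
\end{proof}

For the last assertion of Theorem \ref{t3} we need the following result (see \cite[Chap.~VI]{Sch3}).

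\begin{theorem*}[Schmidt's Subspace Theorem]
Let $L_1,\dots,L_m$ be linearly independent linear forms in $m$ variables with algebraic coefficients, and let $\eta>0$. The non-zero $x\in\Z^m$ with $|L_1(x)\cdots L_m(x)|\leq\|x\|^{-\eta}$ lie in finitely many proper subspaces of $\Q^m$.
\end{theorem*}

\subsection*{Proof of Theorem \ref{t3}}
Let $\xi=\binom1\a$ and let $d,u,v,Y$ be attached to $W_k$. We have $\a=T_{\s_1}\cdots T_{\s_k}\a'$ for some $\a'\in\Omega$. By \eqref{ldu},
\begin{equation}\label{tail}
W_k\binom{1}{\a'}=\mu\,\xi,\qquad\mu=d\,(1+v^\top\a')\asymp d,\qquad\a=u+\mu^{-1}Y^{-1}\a'.
\end{equation}
The rows of $W_k^{-1}$ form a basis of $\Z^3$. By \eqref{tail} the form $L$ is $\ll d^{-1}$ on each of them. By \eqref{ldu} and Lemma \ref{round} they have size $\ll d^{1/2}$. In view of \eqref{dgrow}, Lemma \ref{crit} applies with $H_k=d(W_k)^{1/2}$. So $\xi$ is badly approximable. In particular $1,\a_1,\a_2$ are linearly independent over $\Q$.

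Suppose now that $\a_1$ and $\a_2$ are both algebraic, and let $d,u,v,Y$ be attached to $M_r$ with $r\geq1$. The maps $T_{\pm1}$ are injective, and their images on $\Omega$ are distinguished by the sign of the second coordinate. So $u\neq v$ by \eqref{folding}. Fix $i\in\{1,2\}$ such that the $i^{th}$ coordinates of $u$ and $v$ differ for infinitely many $r$, and consider only these $r$. Number the rows and columns by $0,1,2$, and let $x$ and $y$ be columns $0$ and $i$ of $M_r$. Then $x_0=d$ and
\begin{equation}\label{neq}
x_i\neq y_0.
\end{equation}

Lemma \ref{round} shows that $Y^{-1}=O(d^{-1/2})$, so $u=\a+O(d^{-3/2})$ by \eqref{tail}. It follows from \eqref{ldu} that the four forms
\begin{equation}\label{four}
x_j-\a_jx_0,\qquad y_j-\a_jy_0\qquad(j=1,2)
\end{equation}
are $O(d^{-1/2})$. By \eqref{vr} and \eqref{dgrow} we also have $|y_0-\a_ix_0|\ll d^{1-\eta}$ for some $\eta>0$. The product of these five forms and $x_0$ is $O(d^{-\eta})$, while $\|(x,y)\|\asymp d$. By the Subspace Theorem, infinitely many of the points $(x,y)$ lie in a proper rational subspace $E$ of $\R^6$. Take such an $E$ of least dimension.

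Dividing by $d$ and letting $r\to\infty$, we see that $(\xi,\a_i\xi)\in E$. The coordinates of $\xi$ are linearly independent over $\Q$. Hence $E$ projects onto the first factor $\R^3$, and $E$ does not contain the plane $\R\xi\oplus\R\xi$. This plane is the common kernel of the forms \eqref{four}, so it meets $E$ in the line spanned by $(\xi,\a_i\xi)$. We can therefore choose $\dim E-1$ of the forms \eqref{four} which, together with $x_0$, are independent on $E$. At our points their product with $x_0$ is
\[
O\big(d^{\,1-(\dim E-1)/2}\big).
\]
If $\dim E\geq4$, the Subspace Theorem applied to the lattice $E\cap\Z^6$ contradicts the choice of $E$.

Thus $\dim E=3$, and $E$ is the graph of a linear map $\Theta$ with $\Theta\xi=\a_i\xi$. Since $x=d\,\xi+O(d^{-1/2})$, for infinitely many $r$ we get
\[
y_0=(\Theta x)_0=\a_id+O(d^{-1/2})=x_i+O(d^{-1/2}).
\]
As $x_i$ and $y_0$ are integers, this contradicts \eqref{neq}. The proof of Theorem \ref{t3} is complete. \qed

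\end{document}
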